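\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ja}{\mathcal{J}}
\newcommand{\sstd}{\star_{\mathrm{std}}}
\newcommand{\snp}{\mathsf{p}}
\newcommand{\snq}{\mathsf{q}}

\title{Convergent Star Products on Arbitrary Cotangent Bundles\\
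and on Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be any manifold with a torsion-free connection. We show that the
standard-ordered and the Weyl-ordered star product on $T^*Q$ converge for all
$\hbar\in\C$ on explicit nuclear Fr\'echet algebras which are dense in
$C^\infty(T^*Q)$. This extends the theorem of Heins, Roth and Waldmann for Lie
groups. The algebras depend on two weights, and the inequality we require
between them is also necessary. For analytic connections we find the largest
algebra of convergence among the algebras of analytic functions that contain
$C^\omega(Q)$. For Lie groups we determine the exact range of the parameters
in the earlier theorem. Finally, by a different and non-canonical
construction, every star product on every symplectic manifold is shown to be
equivalent to one which converges for all $\hbar$ on a dense nuclear Fr\'echet
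algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

A star product \cite{BFFLS} on a Poisson manifold $S$ is an associative
deformation $f\star g=\sum_r\hbar^rC_r(f,g)$ of the pointwise product, with
unit $1$, bidifferential operators $C_r$, and
$C_1(f,g)-C_1(g,f)=i\{f,g\}$. Two star products are equivalent if a formal
series $\id+\hbar T_1+\cdots$ of differential operators intertwines them. As
formal series, star products always exist and are classified
\cite{Fed,NT,BCG,Kon}. For a numerical value of $\hbar$, however, the series
cannot converge on all smooth functions.

One response is to give up the series and to deform $C^*$-algebras \cite{Rie}.
The other is to keep the series and to restrict the functions, see the survey
\cite{Wal19}. To state its goal, we call a Fr\'echet space
$\mathcal F\ni1$, continuously included in $C^\infty(S)$ and preserved by all
$C_r$, a \emph{convergence algebra} if for every continuous seminorm $\snp$
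and every $t>0$ there is a continuous seminorm $\snq$ with
\begin{equation}\label{eq:conv}
  \sum_{r=0}^\infty t^r\,\snp\bigl(C_r(f,g)\bigr)\le\snq(f)\,\snq(g)
  \qquad\text{for all }f,g\in\mathcal F.
\end{equation}
Then $\star$ is a continuous associative product on $\mathcal F$ for each
$\hbar\in\C$, and $f\star g$ is an entire function of $\hbar$ whose Taylor
series is the formal star product.

Convergence has so far been established case by case, for instance for
constant, linear and some polynomial Poisson structures
\cite{Wal14,ESW,BS} and for certain twist deformations \cite{EHW}. The
existence of a sufficiently large subalgebra of convergence on a general
symplectic manifold was raised as an open problem in \cite{BBEW}. The lack of
a general theory is noted in \cite{HRW} and again in the recent paper
\cite{H26}.

The work closest to ours is that of Heins, Roth and Waldmann
\cite[Thms.~6.3 and 6.4]{HRW}. For a connected Lie group $G$ with the
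half-commutator connection they construct nuclear Fr\'echet algebras
$\widehat{\Pol}_{R,R'}(T^*G)$, for $R\ge0$ and $R'\ge1$, on which the
standard-ordered and the Weyl-ordered product are continuous and entire in
$\hbar$. Heins \cite{H25} identified the coefficient functions for $R=0$ with
the holomorphic functions on the universal complexification $G_\C$, showed
that they need not separate the points of $G$, and treated $T^*G_\C$ as well.
These proofs rest on the invariant frame of the group.

Our first result removes the group. For a manifold $Q$ we define nuclear
Fr\'echet spaces $\Pa_{M,N}(T^*Q)$, dense in $C^\infty(T^*Q)$. The weight $M$
prescribes the regularity along $Q$, and the weight $N$ the growth in the
momenta. If the connection is of class $M$ and $N$ dominates $M$, this space
is a convergence algebra for all $\kappa$-ordered star products
(Theorem~\ref{thm:main}). Every smooth connection is of class $M$ for some
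$M$, so no hypothesis on $Q$ or on the connection remains. The theorem also
holds on every complex manifold with a holomorphic connection.

The second result is that these conditions are sharp. For the standard
ordering both are necessary, and the inequality between the weights is
necessary for every ordering (Theorem~\ref{thm:sharp}). For an analytic
connection we determine the largest algebra of analytic functions which
contains $C^\omega(Q)$ and on which the series converges
(Theorem~\ref{thm:largest}). We also find all real pairs $(R,R')$ for which
the standard-ordered product is continuous on the spaces of \cite{HRW}. For
non-abelian $G$ the condition is $R'\ge1$ and $R+R'\ge1$
(Theorem~\ref{thm:Lie}).

The third result is a general existence theorem. Every star product on every
symplectic manifold, compact or not, is equivalent to one which terminates on
a dense subalgebra and has a dense nuclear convergence algebra
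(Theorem~\ref{thm:symp}). Unlike the first result, this one changes the
product within its class, and the construction involves generic choices. For
$\hbar\ne0$ the terminating subalgebra is a free algebra. We therefore do not
claim a physically distinguished quantization. In this respect the theorem
resembles Li's existence theorem for strict quantizations in the sense of
Rieffel \cite{Li}, which does not produce a convergent star product.

Several ingredients are classical. In the holomorphic case with $R'=1$ our
functions are symbols of Sato's differential operators of infinite order,
which are known to be closed under composition \cite{SKK}, and
Theorem~\ref{thm:largest} is a relative of Ishimura's description of these
operators \cite{Ish}. Their counterparts for the other weights are Komatsu's
ultradifferential operators \cite{Kom}. Observables of infinite order in the
momenta also appear in \cite[Sect.~2.5]{Pfl}. Our weights are modelled on
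\cite{BMT,RS}, and the appendix uses an argument of Tougeron \cite{Tou}.

The following questions remain open.
\begin{itemize}
\item Does every smooth Poisson manifold carry some star product with a dense
  convergence algebra? We cannot prove this. One cannot ask for it in every
  equivalence class, see Remark~\ref{rem:Poisson}.
\item Which Fedosov products have a dense convergence algebra without any
  change by an equivalence?
\end{itemize}

In Section~\ref{sec:star} we recall the star products on $T^*Q$ and prove a
pointwise estimate for them. Section~\ref{sec:top} introduces the observable
algebras, and Section~\ref{sec:cont} proves continuity.
Section~\ref{sec:opt} is devoted to optimality. Section~\ref{sec:symp}, which
treats symplectic manifolds, can be read independently. The appendix contains
a lemma on jets.

\section{Star Products on $T^*Q$}\label{sec:star}

Let $Q$ be a second countable manifold of dimension $n\ge1$ with a
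torsion-free connection $\nabla$ and a one-form $\vartheta$. We treat two
situations in parallel. In the \emph{holomorphic case}, $Q$ is a complex
manifold, $T^*Q$ is its holomorphic cotangent bundle, and all data and
functions are holomorphic. In the \emph{smooth case}, $\nabla$ and $\vartheta$
are smooth. We then fix a real-analytic structure and a closed analytic
embedding $Q\subseteq\R^d$, which exist by the theorems of Whitney and Grauert
\cite{Hir,Gra}, and we use only analytic charts. In particular, near each
point there are a chart and a frame consisting of global analytic functions
and vector fields.

We write $\Pol^k(T^*Q)$ for the functions which are homogeneous polynomials
of degree $k$ on the fibres, and $\Ja(Y)(x,p)=\langle p,Y(x)\rangle$ for a
vector field $Y$. Functions on $Q$ are identified with their pullbacks. The
unit polydisc is $\Disc^n$. Throughout Sections~\ref{sec:star}--\ref{sec:opt}
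we put $z=\hbar/i$ and expand in $z$.

\subsection{Standard Ordering and $\kappa$-Ordering}

The following definitions are those of \cite{BNW,BNPW}. The standard-ordered
quantization of $f\in\Pol(T^*Q)$ is the differential operator
\[
  \varrho(f)\psi(x)=f(x,z\partial_v)\,\psi(\exp_xv)\big|_{v=0}.
\]
The rule $\varrho(f\sstd g)=\varrho(f)\varrho(g)$ defines a star product
$\sstd=\sum_rz^rC_r$, where $C_r$ maps $\Pol^k\times\Pol^\ell$ to
$\Pol^{k+\ell-r}$. The local expression
\begin{equation}\label{eq:Delta}
  \Delta=\partial_{x^j}\partial_{p_j}
  +p_m\Gamma^m_{jl}\partial_{p_j}\partial_{p_l}+b_l\partial_{p_l},
  \qquad b_l=\Gamma^j_{jl}+\vartheta_l,
\end{equation}
defines a global operator. With the Neumaier operator
$\mathcal N_\kappa=\exp(\kappa z\Delta)$ for $\kappa\in\R$ one sets
\begin{equation}\label{eq:kappa}
  f\star_\kappa g=\mathcal N_{-\kappa}
  \bigl(\mathcal N_\kappa f\sstd\mathcal N_\kappa g\bigr)
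  =\sum_rz^rC^\kappa_r(f,g).
\end{equation}
The Weyl product is the case where $\kappa=\frac12$ and
$\nabla\mathfrak m=\vartheta\otimes\mathfrak m$ for a positive density
$\mathfrak m$. It is Hermitian, which means
$\overline{f\star g}=\bar g\star\bar f$ for real $\hbar$.

In a chart let $E(x,v)=\exp_xv$, let $L(x,\cdot)$ be the local inverse of
$E(x,\cdot)$, and put $B(x,v,w)=L\bigl(x,E(E(x,v),w)\bigr)$.

\begin{lemma}\label{lem:formula}
Let $a,a'$ be functions of $x$, and let $|\alpha|=k$, $|\beta|=\ell$ and
$r\le k+\ell$. Then
\begin{equation}\label{eq:Cr}
  C_r(ap^\alpha,a'p^\beta)=a(x)\,\partial_v^\alpha\partial_w^\beta
  \Bigl[a'(E(x,v))\,
  \frac{\langle p,B(x,v,w)\rangle^{k+\ell-r}}{(k+\ell-r)!}\Bigr]_{v=w=0}.
\end{equation}
As polynomials in $p$, this function and $\Delta^r(ap^\alpha)$ have
coefficients which are universal polynomials in the derivatives of order at
most $r$ of $a,a',\Gamma,b$.
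\end{lemma}
\begin{proof}
The composition $\varrho(ap^\alpha)\varrho(a'p^\beta)\psi(x)$ equals
\[
  z^{k+\ell}a(x)\,\partial_v^\alpha\partial_w^\beta
  \bigl[a'(E(x,v))\,\psi(E(x,B))\bigr]_{v=w=0}.
\]
Inserting the Taylor series
$\psi(E(x,B))\sim\sum_\gamma z^{-|\gamma|}B^\gamma\varrho(p^\gamma)\psi(x)/\gamma!$
gives \eqref{eq:Cr}. By the geodesic equation, the Taylor coefficients of $E$
of order $j$ in $v$ involve at most $j-2$ derivatives of $\Gamma$. The same
then holds for $L$, and for the coefficients of $B$ of order $j$ in $(v,w)$.
Since $B(x,0,0)=0$, each factor $B$ in \eqref{eq:Cr} receives at most $r+1$
derivatives, and $a'\circ E$ receives at most $r$. For $\Delta^r$ the claim is
clear from \eqref{eq:Delta}.
\end{proof}

For $f_k\in\Pol^k(T^*Q)$ and a function $\phi$ on $Q$ we abbreviate
\[
  \langle f_k,\phi\rangle(x)=f_k(x,\partial_v)\,\phi(\exp_xv)\big|_{v=0}.
\]
The next formulas are essentially contained in \cite{BNPW}.

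\begin{lemma}[Mixed products]\label{lem:mixed}
Let $f$ be a function on $T^*Q$ with Taylor components $f_k\in\Pol^k(T^*Q)$
along the zero section. On the zero section we have
\[
  C_r^\kappa(f,\phi)=(1-\kappa)^r\langle f_r,\phi\rangle
  \qquad\text{and}\qquad
  C_r^\kappa(\phi,f)=(-\kappa)^r\langle f_r,\phi\rangle.
\]
\end{lemma}
\begin{proof}
Let $\mathsf D=v^j\partial_{x^j}-\Gamma^m_{jl}v^jv^l\partial_{v^m}$ be the
geodesic spray, so that $e^{\mathsf D}\phi$ is the Taylor series of
$\phi(\exp_xv)$ in $v$. For a fibrewise polynomial $\gamma$ on $TQ$ put
$\mathsf F(\gamma)=\gamma(x,\partial_p)$. As $B(x,v,0)=v$, formula
\eqref{eq:Cr} gives $f\sstd\phi=\mathsf F(e^{z\mathsf D}\phi)f$, and also
$\phi\sstd f=\mathsf F(\phi)f$. From \eqref{eq:Delta} we get
$[\Delta,\mathsf F(\gamma)]=\mathsf F(\mathsf D\gamma)$ and
$\mathcal N_\kappa\phi=\phi$. Hence
$f\star_\kappa\phi=\mathsf F(e^{(1-\kappa)z\mathsf D}\phi)f$ and
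$\phi\star_\kappa f=\mathsf F(e^{-\kappa z\mathsf D}\phi)f$. Now set $p=0$.
\end{proof}

\subsection{An Estimate for Jets}

By Lemma~\ref{lem:formula} we may replace all data by Taylor polynomials. This
makes the Cauchy estimates available for smooth connections.

\begin{proposition}\label{prop:jet}
There is a constant $A\ge1$, depending only on $n$, with the following
property. Let $x$ be a point of a chart, let $j,r\ge0$ and $\rho>0$, and
suppose that
\begin{equation}\label{eq:hyp}
  |\partial^\nu a(x)|,\ |\partial^\nu a'(x)|\le\nu!\,\rho^{|\nu|}
  \quad\text{and}\quad
  |\partial^\nu\Gamma(x)|,\ |\partial^\nu b(x)|\le\nu!\,\rho^{|\nu|+1}
\end{equation}
hold componentwise for $|\nu|\le j+r$. If $|\alpha|=k$, $|\beta|=\ell$ and
$r\le k+\ell$, then each coefficient $h$ of $C_r(ap^\alpha,a'p^\beta)$
satisfies
\begin{equation}\label{eq:jet}
  \frac{|\partial^\nu h(x)|}{\nu!}\le
  A^{j+k+\ell+1}\rho^{j+r}\frac{k!\,\ell!}{(k+\ell-r)!}
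  \qquad\text{for }|\nu|=j.
\end{equation}
For the coefficients of $\Delta^r(ap^\alpha)/r!$ the same bound holds with
$\ell=0$.
\end{proposition}
\begin{proof}
Suppose first that $a,a',\Gamma,b$ are holomorphic on $\Disc^n$ and bounded
by $1$. The existence theorem for the geodesic equation defines and bounds $E$
on a polydisc depending only on $n$. The Cauchy estimates then bound its
second derivatives. Since $\partial_vE(x,0)=\id$, the inverse function theorem
applies with uniform radii. Thus there is $\delta=\delta(n)<\frac12$ such that
$E$ and $B$ are holomorphic, with values in $\Disc^n$, whenever $x,v,w$ lie in
the closure of $\delta\Disc^n$. By \eqref{eq:Cr} and the Cauchy estimates, the
coefficient of $p^\gamma$ in $C_r(ap^\alpha,a'p^\beta)$ is bounded on
$\delta\Disc^n$ by
\[
  \delta^{-k-\ell}\frac{\alpha!\,\beta!}{\gamma!}
  \le\Bigl(\frac n\delta\Bigr)^{k+\ell}\frac{k!\,\ell!}{(k+\ell-r)!}.
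\]
For $F=\sum F_\gamma p^\gamma$ of degree at most $k$ let
$|F|_t=\sum_\gamma\sup_{t\Disc^n}|F_\gamma|$. Then \eqref{eq:Delta} gives
$|\Delta F|_{t-\epsilon}\le(k/\epsilon+nk^2+k)|F|_t$. For $1\le r\le k$ we
apply this $r$ times with $\epsilon=1/(2r)$. Using $k^r\le e^kr!$ we obtain
\[
  \frac{|\Delta^r(ap^\alpha)|_{1/2}}{r!}\le\frac{(n+3)^kk^{2r}}{r!}
  \le\bigl((n+3)e^2\bigr)^k\,r!
  \le\bigl((n+3)e^2\bigr)^k\frac{k!}{(k-r)!}.
\]

In general, replace the data by their Taylor polynomials of order $j+r$ at
$x$. This does not change the left side of \eqref{eq:jet}. Centre the
coordinates at $x$ and multiply them by $\sigma=2^n\rho$, which divides
$\Gamma$ and $b$ by $\sigma$. By \eqref{eq:hyp}, the new $\Gamma,b$ are
bounded by $1$ on $\Disc^n$, and $a,a'$ are bounded by $2^n$. So the first
part applies. Returning to the old momenta multiplies the coefficients by
$\sigma^r$. The Cauchy estimates on $\delta\Disc^n$ contribute the factor
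$(\sigma/\delta)^j$ for the derivatives. Since $r\le k+\ell$, this gives
\eqref{eq:jet}.
\end{proof}

\section{The $M,N$-Topologies on the Observable Algebra}\label{sec:top}

\begin{definition}[Weights]
A \emph{weight} $M$ is a family of numbers
\[
  M_k(\lambda)=\lambda^k\exp\bigl(\varphi(\lambda k)/\lambda\bigr),
  \qquad k\ge0,\ \lambda>0,
\]
where $\varphi\colon[0,\infty)\to[0,\infty)$ is convex and $\varphi(0)=0$. It
is \emph{superlinear} if $\varphi(t)/t\to\infty$. For two weights we write
$M\preceq N$ if $\sup_kM_k(\lambda_0)/N_k(\mu_0)<\infty$ for some
$\lambda_0,\mu_0>0$.
\end{definition}

By convexity, $\varphi(t)/t$ is non-decreasing, the sequence $M_k(\lambda)$
is logarithmically convex, and
\begin{equation}\label{eq:weights}
\begin{gathered}
  M_k(\lambda)^{1/k}\le M_{k+1}(\lambda)^{1/(k+1)}\quad(k\ge1),\qquad
  c^kM_k(\lambda)\le M_k(c\lambda)\quad(c\ge1),\\
  M_j(\lambda)M_k(\lambda)\le M_{j+k}(\lambda)\le M_j(2\lambda)M_k(2\lambda).
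\end{gathered}
\end{equation}
If $M$ is superlinear, then $\sup_kc^k/M_k(\lambda)<\infty$ for all
$c,\lambda>0$.

In the smooth case $M$ will always be superlinear. For a compact subset $K$
of a chart we put
\[
  \|a\|_{K,\lambda}=\sup_\nu\,\sup_K
  \frac{|\partial^\nu a|}{\nu!\,M_{|\nu|}(\lambda)}.
\]
A function is \emph{of class $M$} if all these numbers are finite. This class
contains the analytic functions and is closed under products. We say that
$\nabla$ and $\vartheta$ are of class $M$ if their components in some atlas
are. In the holomorphic case we put $\|a\|_{K,\lambda}=\sup_K|a|$ instead, and
$M$ plays no role.

\begin{definition}[Observable algebra]
For a weight $N$ let $\Pa_{M,N}(T^*Q)$ be the space of series
$f=\sum_kf_k$ with $f_k\in\Pol^k(T^*Q)$, written locally as
$\sum_\alpha f_\alpha(x)p^\alpha$, for which all seminorms
\begin{equation}\label{eq:seminorm}
  \|f\|_{K,\lambda,\mu}=\sum_\alpha|\alpha|!\,N_{|\alpha|}(\mu)\,
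  \|f_\alpha\|_{K,\lambda},\qquad\lambda,\mu>0,
\end{equation}
are finite. In the holomorphic case we write $\Pa_N(T^*Q)$.
\end{definition}

\begin{remark}[Gevrey weights]\label{rem:Gevrey}
For $\varphi(t)=st\log(1+t)$ with $s\ge0$ we have
\[
  \lambda^{(1+s)k}k!^s\le M_k(\lambda)
  \le\bigl(\lambda(1+\lambda)^se^s\bigr)^kk!^s.
\]
Take $s=-R>0$ for $M$ and $s=R'-1\ge0$ for $N$. Then \eqref{eq:seminorm}
weights the Taylor coefficients in $x$ by $j!^Rc^j$ and those in $p$ by
$k!^{R'}c^k$, as in \cite{HRW}, but uniformly on compact sets. Here
$M\preceq N$ means $R+R'\ge1$. The value $R'=1$ describes functions of
exponential type zero in the momenta.
\end{remark}

\begin{proposition}\label{prop:space}
\hfill
\begin{enumerate}
\item The seminorms of any one atlas define $\Pa_{M,N}(T^*Q)$ and its
  topology. It is a nuclear Fr\'echet space, continuously included in
  $C^\infty(T^*Q)$, in which the fibrewise polynomial elements are dense.
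\item In the smooth case it is dense in $C^\infty(T^*Q)$.
\item Any smooth $\nabla$ and $\vartheta$ are of class $M$ for some
  superlinear $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove \textit{i.)} in the smooth case. In the holomorphic case no
derivatives occur, and the mean value inequality replaces the Sobolev
inequality below.

Let $K$ lie in two charts with transition map $\chi$. In degree $k$ the new
coefficients are $\sum_\alpha(f_\alpha\circ\chi)h_{\alpha\gamma}$. Here $\chi$
and the $h_{\alpha\gamma}$ are holomorphic on a fixed neighbourhood of $K$, and
$\sum_\gamma\sup|h_{\alpha\gamma}|\le c_0^k$. To estimate a derivative of
order $j\ge1$ at a point of $K$, replace $f_\alpha$ by its Taylor polynomial
of order $j$, and let $\rho=\max\{1,M_j(\lambda)^{1/j}\}$. This polynomial is
bounded by $2^n\|f_\alpha\|_{K,\lambda}$ on the polydisc of radius
$1/(2\rho)$. If $c_0$ is large enough, depending only on $K$ and the charts,
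then $\chi$ maps the polydisc of radius $1/(c_0\rho)$ into it. The Cauchy
estimates and \eqref{eq:weights} show that the seminorm
$\|f\|_{K,c_0\lambda,\mu}$ of the new chart is bounded by a multiple of the
seminorm $\|f\|_{K,\lambda,c_0\mu}$ of the old one. So one atlas suffices, and
hence countably many seminorms do.

Since $N_k(\mu)\ge\mu^k$, the series $\sum f_k$ converges in
$C^\infty(T^*Q)$. Completeness and the density of the finite sums are clear
from \eqref{eq:seminorm}. For nuclearity let $K'$ be a compact neighbourhood
of $K$. The Sobolev inequality
$\sup_K|a|\le c\sum_{|\gamma|\le n}\int_{K'}|\partial^\gamma a|$, the bound
$(\nu+\gamma)!\le2^{|\nu+\gamma|}\nu!\gamma!$ and \eqref{eq:weights} give
\[
  \|f\|_{K,\lambda,\mu}\le c'\sum_{\alpha,\nu}2^{-|\alpha|-|\nu|}\int_{K'}
  \frac{|\alpha|!\,N_{|\alpha|}(2\mu)}{\nu!\,M_{|\nu|}(\lambda/8)}\,
  |\partial^\nu f_\alpha(x)|\,dx.
\]
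Each integrand is the modulus of a linear functional bounded by
$\|f\|_{K',\lambda/8,2\mu}$, and the total measure is finite. This is
Pietsch's criterion for nuclearity \cite[4.1.5]{Pie}.

For \textit{ii.)} let $u^1,\dots,u^d$ be the components of the embedding of
$Q$. The analytic functions $u^j$ and $\Ja(\operatorname{grad}u^j)$ embed
$T^*Q$ into $\R^{2d}$ as a closed submanifold. Polynomials in them lie in
$\Pa_{M,N}(T^*Q)$ and are dense by the Weierstrass theorem.

For \textit{iii.)} take a countable atlas and exhaust each chart by countably
many compact sets. Enumerate the pairs consisting of a component of $\nabla$
or $\vartheta$ and such a set. Let $a_k\ge1$ bound all Taylor coefficients of
order $k$ for the first $k$ pairs. Choose $\varphi$ with
$\varphi(\sqrt k)\ge k\log k+\log a_k$ for all $k\ge1$. Then $M$ is
superlinear, and for $\lambda\le1$ and $k\ge\lambda^{-2}$ we have
$M_k(\lambda)\ge(\lambda k)^ka_k\ge a_k$.
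\end{proof}

\section{Continuity Results}\label{sec:cont}

\begin{theorem}[Continuity and holomorphic dependence on $\hbar$]
\label{thm:main}
In the smooth case let $\nabla$ and $\vartheta$ be of class $M$ and let
$M\preceq N$. Then $\Pa_{M,N}(T^*Q)$ is a convergence algebra for
$\star_\kappa$, for every $\kappa\in\R$. In the holomorphic case the same
holds for $\Pa_N(T^*Q)$ and every weight $N$.
\end{theorem}
\begin{proof}
Fix $K,\lambda,\mu$ and $t\ge1$. We may enlarge $\mu$. We claim that there are
$K',\lambda'$ and $c$ such that, whenever
$\|a\|_{K',\lambda'},\|a'\|_{K',\lambda'}\le1$, each coefficient $h$ of
$C_r(ap^\alpha,a'p^\beta)$ satisfies
\begin{equation}\label{eq:coeff}
  \|h\|_{K,\lambda}\le c\,A^{k+\ell}N_r(\mu)\frac{k!\,\ell!}{(k+\ell-r)!}.
\end{equation}

In the smooth case let $\lambda_0,\mu_0$ be as in the definition of
$M\preceq N$, and assume $\mu\ge\mu_0$. Take $K'=K$ and
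$\lambda'=\min\{\lambda/(2A),\lambda_0/2\}$. Let $\rho_0\ge1$ bound
$\|\Gamma\|_{K,\lambda'}$ and $\|b\|_{K,\lambda'}$. By \eqref{eq:weights},
hypothesis \eqref{eq:hyp} holds on $K$ with
\[
  \rho=\max\bigl\{\rho_0,\ M_{j+r}(\lambda')^{1/(j+r)}\bigr\},
\]
where $\rho=\rho_0$ if $j+r=0$. Since $M$ is superlinear, there are constants
independent of $j$ and $r$ with
\[
  A^j\rho^{j+r}\le c_1A^jM_{j+r}(\lambda')
  \le c_1A^jM_j(2\lambda')M_r(2\lambda')\le c_2M_j(\lambda)N_r(\mu).
\]
Thus \eqref{eq:jet} implies \eqref{eq:coeff}. In the holomorphic case let $K'$
be a compact neighbourhood of $K$. The Cauchy estimates give \eqref{eq:hyp} on
$K$ with a fixed $\rho$. Assuming $\mu\ge\rho$ we have $\rho^r\le N_r(\mu)$,
and \eqref{eq:jet} with $j=0$ gives \eqref{eq:coeff}.

There are at most $n^{k+\ell}$ coefficients, and
$\sum_{r\le k+\ell}t^r\le(2t)^{k+\ell}$. Moreover
\[
  N_{k+\ell-r}(\mu)N_r(\mu)\le N_{k+\ell}(\mu)\le N_k(2\mu)N_\ell(2\mu).
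\]
With $\mu'=4nAt\mu$ we conclude that
\[
  \sum_rt^r\|C_r(ap^\alpha,a'p^\beta)\|_{K,\lambda,\mu}
  \le c\,k!\,N_k(\mu')\,\ell!\,N_\ell(\mu').
\]
The bidifferential operators $C_r$ may be applied term by term to series
converging in $C^\infty$. Summing over $\alpha$ and $\beta$ gives
\[
  \sum_rt^r\|C_r(f,g)\|_{K,\lambda,\mu}
  \le c\,\|f\|_{K',\lambda',\mu'}\|g\|_{K',\lambda',\mu'}.
\]
The same argument with $\ell=0$ gives
$\sum_r\frac{t^r}{r!}\|\Delta^rf\|_{K,\lambda,\mu}\le
c\,\|f\|_{K',\lambda',\mu'}$. Composing these estimates according to
\eqref{eq:kappa} proves \eqref{eq:conv} for $\star_\kappa$.
\end{proof}

\begin{corollary}[Arbitrary cotangent bundles]
For every smooth manifold $Q$ with smooth $\nabla$ and $\vartheta$ there is a
weight $M$ such that $\Pa_{M,M}(T^*Q)$ is a nuclear convergence algebra for
all $\star_\kappa$ and is dense in $C^\infty(T^*Q)$. With the Weyl product and
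real $\hbar$ it is a Fr\'echet $^*$-algebra.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:space} and Theorem~\ref{thm:main}. Complex
conjugation preserves the seminorms.
\end{proof}

\begin{remark}
If $\nabla$ and $\vartheta$ are analytic, as they are for Lie groups, all
Gevrey weights with $R<0$ and $R+R'\ge1$ are allowed. These algebras contain
partitions of unity on $Q$, which analytic algebras cannot. One also reaches
$R'=1$, by applying the holomorphic case to a complex neighbourhood of $Q$.
If that neighbourhood is small enough, the $2d$ functions from the proof of
Proposition~\ref{prop:space}, \textit{ii.)}, extend to it. The restriction of
the algebra to $T^*Q$ is then again dense.
\end{remark}

\section{Optimality}\label{sec:opt}

In this section $Q$ is a real manifold. Given $\kappa$ and $\hbar\ne0$, we
denote by $\zeta$ a non-zero one among the numbers $(1-\kappa)z$ and
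$-\kappa z$. By Lemma~\ref{lem:mixed}, one of the two series
$f\star_\kappa\phi$ and $\phi\star_\kappa f$ equals
$\sum_k\zeta^k\langle f_k,\phi\rangle$ on the zero section.

\subsection{The Range of the Weights}

\begin{theorem}[Necessity]\label{thm:sharp}
Suppose that for one $\kappa$ and one $\hbar\ne0$ all series
$f\star_\kappa g$ with $f,g\in\Pa_{M,N}(T^*Q)$ converge at a fixed point
$(x_0,0)$. Then $M\preceq N$. Moreover, $\Pa_{M,N}(T^*Q)$ is a convergence
algebra for $\sstd$ if and only if $\nabla$ is of class $M$ and $M\preceq N$.
\end{theorem}
\begin{proof}
Choose a real analytic function $u$ and an analytic vector field $Y$ on $Q$
with $u(x_0)=0$ and $Yu(x_0)=1$. The Banach--Steinhaus theorem for bilinear
maps on Fr\'echet spaces gives a continuous seminorm $\snp$ with
\begin{equation}\label{eq:BS}
  |\zeta|^k\,\bigl|\langle\Ja(Y)^k,\phi\rangle(x_0)\bigr|
  \le\snp\bigl(\Ja(Y)^k\bigr)\,\snp(\phi)
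\end{equation}
for all $k$ and all $\phi$ of class $M$. We may take for $\snp$ a finite sum
of seminorms \eqref{eq:seminorm} with common $\lambda,\mu$. The Cauchy
estimates give $\snp(\Ja(Y)^k)\le c^{k+1}k!\,N_k(\mu)$.

We test with $\phi=e^{i\tau u}$ for real $\tau$. On polydiscs of radius
$\delta\le\delta_0$ around points of the compact sets involved we have
$|\operatorname{Im}u|\le c_0\delta$. For $|\nu|=j\ge1$, the choice
$\delta=\min\{\delta_0,j/|\tau|\}$ yields
\[
  |\partial^\nu\phi|/\nu!\le e^{c_0j}\max\{\delta_0^{-j},|\tau|^j/j!\}.
\]
With $\lambda'=e^{-c_0}\lambda$ it follows that
$\snp(\phi)\le c_1\sup_j|\tau|^j/(j!M_j(\lambda'))$. Put
$\tau_k=(k+1)M_{k+1}(\lambda')/M_k(\lambda')$. By logarithmic convexity, the
supremum for $\tau=\tau_k$ is attained at $j=k$. Hence
\[
  \snp(e^{i\tau u})\le c_1\frac{\tau_k^k}{k!\,M_k(\lambda')}
  \qquad\text{for }|\tau|\le\tau_k.
\]
On the other hand, $\langle\Ja(Y)^k,e^{i\tau u}\rangle(x_0)$ is a polynomial
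in $\tau$ with leading term $(i\tau)^k$. By Chebyshev's inequality its modulus
is at least $(\tau_k/2)^k$ somewhere on $[-\tau_k,\tau_k]$. Now \eqref{eq:BS}
gives $M_k(\lambda')\le c_1c\,(2c/|\zeta|)^kN_k(\mu)$, so $M\preceq N$.

By \eqref{eq:Cr} we have $C_1(\Ja(Y),\Ja(Y'))=\Ja(\nabla_YY')$. If $C_1$
preserves the space, we apply this to global analytic vector fields forming a
local frame and solve for $\Gamma$. So $\nabla$ is of class $M$. The converse
is Theorem~\ref{thm:main}, since $\sstd$ does not involve $\vartheta$.
\end{proof}

\begin{remark}
Some restriction on the coefficients is unavoidable. If a convergence algebra
contained all of $\Pol(T^*Q)$, then \eqref{eq:BS} would hold for all smooth
$\phi$. But by Borel's lemma the numbers $\langle\Ja(Y)^k,\phi\rangle(x_0)$,
which are the derivatives of $\phi$ along a geodesic, can be prescribed
arbitrarily.
\end{remark}

\subsection{The Largest Analytic Algebra}

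Let $\nabla$ and $\vartheta$ be analytic. We write $f\in\Pa^\omega(T^*Q)$ if
every point of $Q$ has a complex neighbourhood $U$ on which all $f_\alpha$ are
holomorphic and
$\sum_\alpha|\alpha|!\,\mu^{|\alpha|}\sup_U|f_\alpha|<\infty$ for all $\mu$. By
Theorem~\ref{thm:main}, applied to $U$, this is an algebra for all
$\star_\kappa$ and all $\hbar$. It contains $C^\omega(Q)$. For a Lie group it
contains the algebras of \cite{HRW}, by the description of their coefficients
in \cite{H25}.

\begin{theorem}[Maximality]\label{thm:largest}
Fix $\kappa$ and $\hbar\ne0$, and let $f\in C^\omega(T^*Q)$. Suppose that for
each $\phi\in C^\omega(Q)$ the series $f\star_\kappa\phi$ and
$\phi\star_\kappa f$ converge pointwise on the zero section to analytic
functions. Then $f\in\Pa^\omega(T^*Q)$. Hence $\Pa^\omega(T^*Q)$ is the
largest algebra of analytic functions which contains $C^\omega(Q)$ and whose
product is the pointwise sum of the series $\star_\kappa$.
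\end{theorem}
\begin{proof}
Fix $x_0$ and an analytic map $u\colon Q\to(-\frac12,\frac12)^n$ which is a
chart centred at $x_0$. We use it as coordinates on a small cube $I$.

Let $x\in I$ and $\delta>0$. On the Banach space of bounded holomorphic
functions $F$ on $\{y:|\operatorname{Im}y^j|<\delta\text{ for all }j\}$, the
functionals $\zeta^k\langle f_k,F\circ u\rangle(x)$ are pointwise bounded, and
hence uniformly bounded. The function
\[
  F(y)=\prod_j\Bigl(\frac{y^j-x^j}{y^j-x^j+2i\delta}\Bigr)^{\alpha_j}
\]
is bounded by $3^{|\alpha|}$ and has leading term
$(y-x)^\alpha(2i\delta)^{-|\alpha|}$ at $x$. Therefore
$|\zeta|^{|\alpha|}\alpha!\,|f_\alpha(x)|\le c_{x,\delta}(6\delta)^{|\alpha|}$.
As $\delta$ is arbitrary, the functional
$P_x\psi=\sum_k\zeta^k\langle f_k,\psi\rangle(x)$ is defined on all
holomorphic germs at $x$, and
$|P_x\psi|\le c'_{x,\epsilon}\sup_{x+\epsilon\Disc^n}|\psi|$ for each
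$\epsilon>0$. In particular, the numbers $a_\gamma(x)=P_x((y-x)^\gamma)$
satisfy
\begin{equation}\label{eq:agamma}
  |a_\gamma(x)|^{1/|\gamma|}\to0\quad\text{as }|\gamma|\to\infty,
  \qquad\text{for each }x\in I.
\end{equation}

For large $m$ consider the set of those $F\in H^\infty(\Disc^n)$ for which
$x\mapsto P_xF$ extends holomorphically to $\frac1m\Disc^n$ with bound $m$.
These sets are absolutely convex, and closed by Montel's theorem. By
hypothesis they cover $H^\infty(\Disc^n)$, so one of them contains a ball
around $0$. Expanding $(y-x)^\gamma$, we see that all $a_\gamma$ are
holomorphic on one polydisc $U$ around $0$, with
$|a_\gamma|\le c\,2^{|\gamma|}$.

The plurisubharmonic functions $|\gamma|^{-1}\log|a_\gamma|$ are thus
uniformly bounded above on $U$. By \eqref{eq:agamma} they tend to $-\infty$ at
real points. A non-real point $x+iy$ near $0$ lies in a half-disc
$\{x+sy/|y|:|s|<\epsilon,\ \operatorname{Im}s>0\}$, relatively compact in $U$,
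whose diameter is real. Integrating against harmonic measure and using Fatou's
lemma, we find that they tend to $-\infty$ at $x+iy$ as well. By Hartogs'
lemma the convergence is uniform on a smaller polydisc.

Finally we apply $P_x$ to $L(x,\cdot)^\alpha$. This gives
\[
  \zeta^{|\alpha|}\alpha!\,f_\alpha(x)=\sum_{|\gamma|\ge|\alpha|}
  a_\gamma(x)\,\frac1{\gamma!}\,\partial_y^\gamma L(x,y)^\alpha\big|_{y=x}.
\]
The Taylor coefficients on the right are holomorphic in $x$ near $0$ and
bounded by $c^{|\gamma|}$. Hence, on a fixed complex neighbourhood of $0$, the
$f_\alpha$ are holomorphic and
$\alpha!\,|f_\alpha|\le c_\epsilon\epsilon^{|\alpha|}$ for every $\epsilon>0$.
So $\sum f_k\in\Pa^\omega(T^*Q)$, and this sum equals $f$ by the identity
theorem on the fibres.
\end{proof}

\subsection{The Exact Range for Lie Groups}

Let $G$ be a connected Lie group of dimension $n\ge1$ with the
half-commutator connection. Let $e_1,\dots,e_n$ be a basis of $\mathfrak g$,
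with left-invariant vector fields $X_1,\dots,X_n$. For $R,R'\in\R$ the
seminorms of \cite{HRW} are
\[
  \snq_{R,c}(\phi)=\sum_jj!^{R-1}c^j\sum_{i_1,\dots,i_j}
  |X_{i_1}\cdots X_{i_j}\phi(e)|,\qquad
  \snp_{R',c}(\xi)=\sum_kk!^{R'}c^k\|\xi_k\|_1.
\]
The first define a space $\mathcal E_R(G)$ of analytic functions, and the
second a topology on the symmetric algebra, denoted by
$S_{R'}(\mathfrak g)$. Neither depends on the basis. The space
$\Pol_{R,R'}(T^*G)$ is their projective tensor product. The necessity of
$R'\ge1$ was shown for the Heisenberg algebra in \cite{ESW}.

\begin{theorem}[Lie groups]\label{thm:Lie}
Let $\hbar\ne0$. The product $\sstd$ is continuous on $\Pol_{R,R'}(T^*G)$ if
and only if both of the following hold:
\begin{enumerate}
\item $R'\ge1$, or $G$ is abelian;
\item $R+R'\ge1$, or $G$ is a torus and $R\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency is assembled from known estimates. The product is the composition
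of three maps \cite[Prop.~2.4]{HRW}. The mixed product
$S_{R'}(\mathfrak g)\times\mathcal E_R(G)\to\Pol_{R,R'}(T^*G)$ is continuous
for $R+R'\ge1$ \cite[Lem.~6.2]{HRW}. The pointwise product of
$\mathcal E_R(G)$ is continuous for all $R$ \cite[Prop.~4.15]{HRW}. The Gutt
product of $S_{R'}(\mathfrak g)$ is continuous for $R'\ge1$ \cite{ESW}, and for
all $R'$ if $\mathfrak g$ is abelian \cite[Prop.~3.2]{HRW}. On a torus with
$R\ge1$, the elements of $\mathcal E_R(G)$ lift to entire functions of
exponential type zero which are bounded on $\R^n$. They are constant, so only
the third map remains.

Now assume continuity. We shall use that for $x\ge0$ and $\epsilon>0$
\begin{equation}\label{eq:ML}
  \sum_j\frac{x^j}{j!^\epsilon}
  =\sum_j2^{-j}\Bigl(\frac{(2x)^{j/\epsilon}}{j!}\Bigr)^{\epsilon}
  \le2\exp\bigl(\epsilon(2x)^{1/\epsilon}\bigr).
\end{equation}
Suppose that $\epsilon=1-R'>0$. Take unit vectors $\xi,\eta\in\mathfrak g$ and
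$p\in\mathfrak g^*$. As formal series in $t$ we have
\[
  \bigl(e^{t\xi}\sstd e^{t\eta}\bigr)(p)=e^{\beta(t)},\qquad
  \beta(t)=z^{-1}\bigl\langle p,\operatorname{BCH}(zt\xi,zt\eta)\bigr\rangle,
\]
and the part of degree $m$ in $p$ is $\beta^m/m!$. By continuity, the
coefficient of $t^j$ in $\beta^m$ is bounded by
\[
  c_0\,m!^{\epsilon}c^j\sum_{k+\ell=j}(k!\,\ell!)^{-\epsilon}
  \le c_0\,c_1^j\,(m!/j!)^\epsilon.
\]
Thus $\beta$ is entire. By \eqref{eq:ML},
$|\beta(t)|^m\le2c_0m!^\epsilon\exp(c_2|t|^{1/\epsilon})$ for all $m$. The
choice $m=\lceil|t|^{1/\epsilon}\rceil$ gives $\beta(t)=O(|t|)$, so $\beta$ is
linear. Its quadratic term $\frac z2t^2\langle p,[\xi,\eta]\rangle$ vanishes,
and $G$ is abelian. This proves \textit{i.)}.

Evaluating $e_1^k\sstd\phi$ at $(e,0)$, we obtain from continuity
\begin{equation}\label{eq:pair}
  |z|^k|X_1^k\phi(e)|\le c_0\,c^kk!^{R'}\snq_{R,c}(\phi).
\end{equation}
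Let $R<0$. Choose $u\in C^\omega(G)$ with $u(e)=0$ and $X_1u(e)=1$, and a
complex neighbourhood of $e$ on which $|u|\le1$. Iterated Cauchy estimates
bound the inner sum in $\snq_{R,c}(u^k)$ by $c_3^jj!$, and this sum vanishes
for $j<k$. Hence
$\snq_{R,c}(u^k)\le\sum_{j\ge k}j!^R(cc_3)^j\le c_4^{k+1}k!^R$. Since
$X_1^ku^k(e)=k!$, inequality \eqref{eq:pair} forces $R+R'\ge1$.

Let finally $R\ge0$ and $R+R'<1$. Then $R'<1$, so $G$ is abelian. If $G$ is
not a torus, there is a homomorphism $u\colon G\to\R$ with
$X_ju=\delta_{1j}$ in a suitable basis. Then $\snq_{R,c}(u^k)=k!^Rc^k$, which
contradicts \eqref{eq:pair}. If $G=(\R/2\pi\mathbb Z)^n$ and $R<1$, take
$\phi=e^{imx^1}$ with $m=\lceil k^{1-R}\rceil$. By \eqref{eq:ML} we have
$\snq_{R,c}(\phi)\le2e^{c_5k}$, while $|X_1^k\phi(e)|\ge k!^{1-R}$. This again
contradicts \eqref{eq:pair}, and \textit{ii.)} follows.
\end{proof}

\section{Star Products on Symplectic Manifolds}\label{sec:symp}

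On a general symplectic manifold there are no fibrewise polynomials to start
from. We will instead construct a subalgebra over $\C[\hbar]$, and then an
equivalence which turns it into the polynomials in $\hbar$ with coefficients
in a fixed function algebra. From now on we expand in $\hbar$ again.

\subsection{Admissible Algebras}

\begin{definition}
Let $\star=\sum\hbar^rC_r$ be a star product on a second countable Poisson
manifold $S$. A unital subalgebra $\Aa\subseteq C^\infty(S)$ of countable
dimension, closed under conjugation and under all $C_r$, is \emph{admissible}
if the following hold:
\begin{enumerate}
\item It contains the components of an injective immersion $S\to\R^d$.
\item Let $\Da$ be the algebra of differential operators preserving $\Aa$. For
  linearly independent $f_1,\dots,f_l\in\Aa$ and arbitrary
  $g_1,\dots,g_l\in\Aa$ there is $D\in\Da$ with $Df_a=g_a$ for all $a$.
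\end{enumerate}
\end{definition}

By \textit{i.)} and the Weierstrass theorem, $\Aa$ is dense in $C^\infty(S)$.
In particular it realizes arbitrary finite jets at finitely many points. If
the functions in \textit{ii.)} are real, we may replace $D$ by its real part.

We use the following facts about a symplectic manifold $(S,\omega)$
\cite{Fed,NT,BCG,Neu}. Fedosov's construction associates a star product to a
torsion-free symplectic connection and a series
$\Omega=\sum_{r\ge1}\hbar^r\Omega_r$ of closed two-forms. Its equivalence
class depends only on the de Rham classes of the $\Omega_r$, and every class
occurs. The product is Hermitian if $\Omega$ is real. Each $C_r(f,g)$ is
obtained from $f$, $g$, $\omega$, the Poisson tensor, the curvature and the
$\Omega_j$ by finitely many covariant derivatives, tensor products,
permutations of indices, contractions and linear combinations.

\begin{proposition}\label{prop:admissible}
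Let $(S,\omega)$ be a symplectic manifold of dimension $m>0$. Every
equivalence class of star products contains a Fedosov product with an
admissible algebra. If the class is given by a real $\Omega$, this product can
be chosen Hermitian.
\end{proposition}
\begin{proof}
Let $\Theta_1,\Theta_2,\dots$ list the real and imaginary parts of the
$\Omega_r$, or only the real parts if $\Omega$ is real. We may replace each
$\Theta_s$ by $\Theta_s+d\gamma_s$ with a real one-form $\gamma_s$. Let
$u\colon S\to\R^d$ be smooth, where $d=2m+1$, and put $X_i=\{u^i,\cdot\}$. Let
$\Aa_0$ be the smallest unital algebra which contains the $u^j$ and the
$(\Theta_s+d\gamma_s)(X_i,X_j)$ and is closed under all $X_i$.

\emph{Step 1: generic data.} We claim that $u$ and the $\gamma_s$ can be
chosen such that $u$ is an injective immersion and
\begin{itemize}
\item[$(*)$] for each finite-dimensional $V\subseteq\Aa_0$ there is $N$ such
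  that the $N$-jet of every non-zero $f\in V$ vanishes nowhere.
\end{itemize}
Cover $S$ by countably many compact subsets of Darboux balls. In each ball
write $\Theta_s+d\gamma_s=d\beta_s$, where $\beta_s-\gamma_s$ is a fixed
primitive of $\Theta_s$. Each element of $\Aa_0$ then has the form $P(j^kv)$,
where $v=(u,\beta_1,\dots,\beta_q)$ and $P$ is a polynomial with constant
coefficients. The polynomial $P$ is the same in all balls.

Exhaust the space of all such polynomials by a sequence of finite-dimensional
subspaces $\mathcal E$. For each of them Lemma~\ref{lem:jets} gives an $N$
such that the exceptional set $Z_N$ has codimension greater than $m$. Its real
points form a finite union of submanifolds of codimension greater than $m$.
The condition that $j^{k+N}v$ avoids $Z_N$ on one of our compact sets is open
in the Fr\'echet space of all $(u,\gamma_1,\gamma_2,\dots)$. It is dense by
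Sard's theorem, applied to perturbations by polynomials times a cut-off
function. Being an injective immersion on a given compact set is also open and
dense \cite{Hir}. Baire's theorem proves the claim, since $N$ depends only on
$\mathcal E$.

\emph{Step 2: the algebra.} The $X_i$ span every tangent space. Exhaust
$\Aa_0$ by finite-dimensional spaces $V_1\subseteq V_2\subseteq\cdots$ with
real bases. For such a basis $(f_a)$ of $V_j$ form the matrix
\[
  H_{ab}=\sum_{|I|\le N}(X_If_a)(X_If_b),
\]
where $X_I=X_{i_1}\cdots X_{i_{|I|}}$ and $N$ is as in $(*)$. It is positive
definite everywhere. The operators
$D_a=\sum_{b,I}(H^{-1})_{ab}(X_If_b)X_I$ satisfy $D_af_c=\delta_{ac}$.

The real skew matrix $\Pi=(X_iu^j)$ has constant rank $m$. So its
characteristic polynomial is $t^{d-m}(\chi_0-t\chi_1(t))$ with
$\chi_0\in\Aa_0$ nowhere zero. As $\Pi$ is diagonalizable,
$\Pi^+=\chi_1(\Pi)/\chi_0$ satisfies $\Pi\Pi^+\Pi=\Pi$.

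Let $\Aa$ be obtained from $\Aa_0$ by inverting $\chi_0$ and the countably
many functions $\det H$. It has countable dimension and is closed under
conjugation and under the $X_i$. The $D_a$ preserve $\Aa$. Any finitely many
elements of $\Aa$ lie in some $V_j$ after multiplication by a common
denominator. So the $D_a$ provide the required interpolation property.

\emph{Step 3: the connection.} Call a tensor field an $\Aa$-tensor if all its
values on the $X_i$ and $du^j$ lie in $\Aa$. Examples are $\omega$, the
Poisson tensor, the forms $\Theta_s+d\gamma_s$, and $df$ for $f\in\Aa$. Put
$\eta^j=\sum_l(\Pi^+)_{lj}\,du^l$. The identity $\Pi\Pi^+\Pi=\Pi$ says that
$\sum_jX_j\otimes\eta^j=\id$. Hence $\Aa$-tensors are closed under
contractions. The connection
\[
  \nabla^0_YZ=\sum_jY\bigl(\eta^j(Z)\bigr)X_j
\]
maps $\Aa$-tensors to $\Aa$-tensors, and its torsion is an $\Aa$-tensor.
Subtracting half the torsion gives a torsion-free connection $\nabla^1$. The
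standard formula
\[
  \omega(\nabla_YZ,W)=\omega(\nabla^1_YZ,W)
  +\tfrac13(\nabla^1_Y\omega)(Z,W)+\tfrac13(\nabla^1_Z\omega)(Y,W)
\]
then defines a torsion-free symplectic connection. It differs from $\nabla^0$
by an $\Aa$-tensor, so it preserves $\Aa$-tensors and its curvature is one.
The Fedosov product of $\nabla$ and the modified $\Omega$ therefore satisfies
$C_r(\Aa,\Aa)\subseteq\Aa$.
\end{proof}

\subsection{Polynomial Forms}

Let $\Aa$ be admissible for $\star$, and assume that the Poisson bracket is
not identically zero. Let $W_\ell$ be the set of words of length at most
$\ell$ in the letters $1,\dots,\ell$, including the empty word. For a sequence
$x=(x_i)$ and a word $w=i_1\cdots i_k$ put
$w(x)=x_{i_1}\star\cdots\star x_{i_k}$.

\begin{lemma}[Free generators]\label{lem:free}
Let $f_1,f_2,\dots$ be a basis of $\Aa$ consisting of real functions. There
are real $x_i\in f_i+\hbar\Aa[[\hbar]]$ and, for each $\ell$, points
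$s_w\in S$ indexed by $w\in W_\ell$, such that
\[
  \delta_\ell(x)=\det\bigl(w(x)(s_{w'})\bigr)_{w,w'\in W_\ell}\ne0
  \quad\text{in }\C[[\hbar]].
\]
\end{lemma}
\begin{proof}
Fix $\ell$. We first find points $s_w$ and some $y_1,\dots,y_\ell$ in
$\Aa[[\hbar]]$ with $\delta_\ell(y)\ne0$. There are a real function $p$ and a
coordinate cube $U$ on which $\{p,\cdot\}$ is a coordinate vector field. This
operator is surjective on $C^\infty(U)$. Solving order by order, we find
$q\in C^\infty(U)[[\hbar]]$ with $p\star q-q\star p=i\hbar$. The first Weyl
algebra over the field $\mathbb K=\C((\hbar))$ is simple, so it embeds into
$C^\infty(U)((\hbar))$.

The Weyl algebra acts on $\mathbb K[t]$, and it realizes every linear map
from a finite-dimensional subspace into $\mathbb K[t]$. Number the words
injectively by integers $\#w\ge0$, the empty word by $0$. Choose $y_i$ in the
Weyl algebra with $y_it^{\#w}=t^{\#(iw)}$ for all $w\in W_\ell$ of length less
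than $\ell$. Then $w(y)1=t^{\#w}$, so the $w(y)$ with $w\in W_\ell$ are
linearly independent over $\mathbb K$. After multiplication by a power of
$\hbar$, the $y_i$ lie in $C^\infty(U)[[\hbar]]$.

Point evaluations are $\mathbb K$-linear and separate the elements of
$C^\infty(U)((\hbar))$. Hence $\delta_\ell(y)\ne0$ for suitable points
$s_w\in U$. A given coefficient of $\delta_\ell(y)$ depends only on finite
jets, at these points, of finitely many coefficients of the $y_i$. Since $\Aa$
realizes these jets, we may assume $y_i\in\Aa[[\hbar]]$.

Write $y=y'+iy''$ with real $y',y''$. For any real $x$, the expression
$\delta_\ell(x+t_1(y'-x)+t_2y'')$ is a polynomial in $t_1,t_2$ over
$\C[[\hbar]]$ which is non-zero at $(1,i)$. For every $\nu$ it is therefore
non-zero somewhere on $(\hbar^\nu\R)^2$. So we can achieve $\delta_\ell\ne0$
by a real perturbation of $x$ of arbitrarily high order in $\hbar$.

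Start with $x_i=f_i$ and do this for $\ell=1,2,\dots$ in turn. Let the orders
increase so fast that the lowest non-zero coefficients of the earlier
determinants do not change. The $\hbar$-adic limit has the required
properties.
\end{proof}

We call a $\C[\hbar]$-submodule $\Lambda\subseteq\Aa[[\hbar]]$ a
\emph{polynomial form} if it has a basis which contains $1$ and whose
reduction modulo $\hbar$ is a basis of $\Aa$. Then every basis of $\Lambda$
reduces to a basis of $\Aa$, and $\Lambda$ is $\hbar$-adically dense in
$\Aa[[\hbar]]$. The obvious example is $\Aa[\hbar]$. A polynomial form is
\emph{real} if such a basis can be chosen real.

\begin{lemma}\label{lem:lattice}
There is a polynomial form $\Lambda$ which is closed under $\star$. If $\star$
is Hermitian, $\Lambda$ is real.
\end{lemma}
\begin{proof}
With $x$ from Lemma~\ref{lem:free}, let $\Lambda_\ell$ be the intersection of
$\Aa[[\hbar]]$ with the $\C[\hbar,\hbar^{-1}]$-span of the $w(x)$ for
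$w\in W_\ell$. The union $\Lambda=\bigcup_\ell\Lambda_\ell$ is closed under
$\star$.

If $\sum c_ww(x)\in\Lambda_\ell$, then Cramer's rule gives
$\delta_\ell(x)c_w\in\C[[\hbar]]$. So the pole orders of the $c_w$ are
bounded, and $\Lambda_\ell$ is finitely generated over $\C[\hbar]$. Since the
$w(x)$ are linearly independent, $\Lambda_{\ell+1}/\Lambda_\ell$ is
torsion-free, and hence free. Thus we can extend bases successively, starting
from $\Lambda_0=\C[\hbar]1$. The reduction $\Lambda\to\Aa$ is surjective, as
it maps $x_i$ to $f_i$. Its kernel is $\hbar\Lambda$ by definition. So
$\Lambda$ is a polynomial form.

If $\star$ is Hermitian, conjugation reverses the words $w(x)$ and so
preserves each $\Lambda_\ell$. The same argument then applies over
$\R[\hbar]$ to the real elements.
\end{proof}

\begin{lemma}[Back and forth]\label{lem:backforth}
For any two polynomial forms $\Lambda',\Lambda$ there is
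$T\in\id+\hbar\Da[[\hbar]]$ with $T1=1$ and $T\Lambda'=\Lambda$. If both forms
are real, $T$ can be chosen real.
\end{lemma}
\begin{proof}
The interpolation property extends to formal series, by solving order by
order. That is, if $v_1,\dots,v_l\in\Aa[[\hbar]]$ are linearly independent
modulo $\hbar$, then some $D\in\Da[[\hbar]]$ maps them to any prescribed
elements of $\Aa[[\hbar]]$.

Consider pairs $(T,P)$, where $T\in\id+\hbar\Da[[\hbar]]$, $P$ is a direct
summand of $\Lambda'$ of finite rank, and $TP$ is a direct summand of
$\Lambda$. We start with $(\id,\C[\hbar]1)$. Given such a pair, an element
$e\in\Lambda'\setminus P$ and $\nu\ge1$, we will enlarge $P$ to contain $e$,
changing $T$ neither on $P$ nor modulo $\hbar^\nu$.

In the free module $\Lambda'/P$ the class of $e$ is a multiple of a vector
with coprime coordinates. Let $v\in\Lambda'$ be a lift of that vector. Then
$P\oplus\C[\hbar]v$ is a direct summand containing $e$. If $v_1,\dots,v_l$ is
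a basis of $P$, then $v_1,\dots,v_l,v$ are linearly independent modulo
$\hbar$.

Choose $v''\in\Lambda$ with $v''\equiv Tv$ modulo $\hbar^\nu$. Extend
$Tv_1,\dots,Tv_l$ to a basis of $\Lambda$, and let $e'$ be one of the new
basis vectors which does not occur in $v''$. Put $v'=v''+\hbar^\nu e'$. One
coordinate of $v'$ in $\Lambda/TP$ equals $\hbar^\nu$. These coordinates do
not all vanish at $\hbar=0$, because $Tv_1,\dots,Tv_l,v'$ have the same
reductions as $v_1,\dots,v_l,v$. So they are coprime, and
$TP\oplus\C[\hbar]v'$ is a direct summand of $\Lambda$.

Now choose $D\in\Da[[\hbar]]$ with $Dv_a=0$ for all $a$ and
$Dv=\hbar^{-\nu}(v'-Tv)$. The pair $(T+\hbar^\nu D,\,P\oplus\C[\hbar]v)$ is
the desired extension. Applying the same step to $T^{-1}$, we can also enlarge
$TP$ to contain a given element of $\Lambda$.

We alternate the two steps along countable bases of $\Lambda'$ and $\Lambda$,
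with $\nu\to\infty$. The operators converge $\hbar$-adically, and their limit
maps $\Lambda'$ onto $\Lambda$. In the real case we work over $\R[\hbar]$
throughout.
\end{proof}

\subsection{Existence of Convergent Star Products}

\begin{proposition}\label{prop:terminate}
Let $\Aa$ be admissible for a star product $\star$ with non-zero Poisson
bracket. There is an equivalent star product $\star'$ with
$\Aa\star'\Aa\subseteq\Aa[\hbar]$. It has a nuclear convergence algebra which
contains $\Aa$ as a dense subspace and on which conjugation is continuous. If
$\star$ is Hermitian, so is $\star'$.
\end{proposition}
\begin{proof}
Take $\Lambda$ from Lemma~\ref{lem:lattice}, and $T$ from
Lemma~\ref{lem:backforth} with $T(\Aa[\hbar])=\Lambda$. Then
\[
  f\star'g=T^{-1}(Tf\star Tg)=\sum_r\hbar^rC'_r(f,g)
\]
preserves $\Aa[\hbar]$. It is Hermitian if $\star$ is Hermitian and $T$ is
real.

Let $(f_i)$ be a real basis of $\Aa$. We define norms
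$\snp_l(\sum a_if_i)=\sum|a_i|w_{l,i}$ recursively, starting with $w_{0,i}=1$.
Fix an increasing defining sequence of seminorms of $C^\infty(S)$. Choose
$w_{l+1,i}$ larger than $2^iw_{l,i}$, larger than the $l$-th of these
seminorms of $f_i$, and larger than the finite sums
\[
  \sum_rl^r\,\snp_l\bigl(C'_r(f_j,f_k)\bigr),\qquad j,k\le i.
\]
Since all weights are at least $1$, bilinearity gives
\begin{equation}\label{eq:Koethe}
  \sum_rl^r\,\snp_l\bigl(C'_r(f,g)\bigr)\le\snp_{l+1}(f)\,\snp_{l+1}(g).
\end{equation}
The completion of $\Aa$ is a K\"othe space, and it is nuclear because
$\sum_iw_{l,i}/w_{l+1,i}<\infty$ \cite[6.1.2]{Pie}. The maps $C'_r$ and the
estimate \eqref{eq:Koethe} extend to it. The inclusion of $\Aa$ extends to a
continuous map from the completion to $C^\infty(S)$. This map intertwines the
$C'_r$, since they are bidifferential. Its image, with the quotient topology,
is a nuclear Fr\'echet space. Taking infima over preimages in
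\eqref{eq:Koethe} gives \eqref{eq:conv} for the image. All the seminorms are
invariant under conjugation.
\end{proof}

\begin{theorem}[Existence]\label{thm:symp}
Every star product on a symplectic manifold $S$ is equivalent to one which
terminates on a dense subalgebra of $C^\infty(S)$ and has a nuclear
convergence algebra containing this subalgebra. Every symplectic manifold
carries a Hermitian star product of this kind, for which the convergence
algebra is a Fr\'echet $^*$-algebra for all real $\hbar$.
\end{theorem}
\begin{proof}
Dimension zero is trivial. Otherwise combine
Propositions~\ref{prop:admissible} and~\ref{prop:terminate}. For the second
statement start with $\Omega=0$.
\end{proof}

\begin{remark}
In the proof, $\Lambda[\hbar^{-1}]$ is the free algebra on the $x_i$ over
$\C[\hbar,\hbar^{-1}]$. Hence $(\Aa,\star')$ is a free associative algebra for
each numerical value $\hbar\ne0$. Convergence on a dense algebra is thus, by
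itself, no restriction on the equivalence class. The content of
Sections~\ref{sec:cont} and~\ref{sec:opt} is that on cotangent bundles the
canonical products converge, and on explicit algebras.
\end{remark}

\begin{remark}[Poisson manifolds]\label{rem:Poisson}
Proposition~\ref{prop:terminate} does not require the bracket to be
symplectic. For example, the polynomial algebra is admissible for the
Kontsevich product \cite{Kon} of any polynomial Poisson structure on $\R^d$.

The first statement of Theorem~\ref{thm:symp} fails, however, for general
smooth Poisson manifolds. Choose distinct points $s_r\to0$ in $\R^2$, all
non-zero, and smooth functions $\chi_r$ with disjoint supports such that
$\chi_r=r!$ near $s_r$. Let $\star$ be the Kontsevich product of the formal
Poisson structure $\sum_{r\ge1}\hbar^{r-1}\chi_r\,\partial_1\wedge\partial_2$.
Near $s_r$ we have
\[
  f\star g-g\star f=i\hbar^rr!\,
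  (\partial_1f\,\partial_2g-\partial_2f\,\partial_1g)+O(\hbar^{r+1}),
\]
and by locality the same holds for every equivalent star product. In a
convergence algebra the coefficients of $\hbar^r$ are bounded near $0$,
uniformly in $r$. So $df\wedge dg$ vanishes at $0$ for any two of its
elements, and the algebra is not dense.
\end{remark}

\appendix

\section{Generic Jets}

Let $J^k$ be the space of $k$-jets at $0$ of holomorphic maps $\C^m\to\C^q$,
where $m\ge1$. Jets at other points are identified with elements of $J^k$ by
translation. The following lemma is an instance of Tougeron's criterion for
infinite codimension \cite{Tou}.

\begin{lemma}\label{lem:jets}
Let $\mathcal E$ be a finite-dimensional space of polynomials on $J^k$. Let
$Z_N\subseteq J^{k+N}$ consist of the jets of those maps $v$ for which the
function $x\mapsto P(j^k_xv)$ has vanishing $N$-jet at $0$ for some non-zero
$P\in\mathcal E$. Then $Z_N$ is algebraic, and its codimension tends to
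infinity with $N$.
\end{lemma}
\begin{proof}
The set $Z_N$ is defined by a rank condition, so it is algebraic. The set
$Z_{N+1}$ lies in the preimage of $Z_N$, so the codimension is non-decreasing.
Suppose that it equals a finite number $c$ for all $N\ge N_0$. Then each
irreducible component of $Z_{N+1}$ of codimension $c$ is the full preimage of
such a component of $Z_N$. As there are only finitely many components, one of
them persists for all $N$. Hence there is a jet $\xi\in J^{k+N_0}$ all of
whose extensions lie in the sets $Z_N$.

Let $P_1,\dots,P_l$ be a basis of $\mathcal E$, and choose
$\xi_1,\dots,\xi_l\in J^k$ with $\det(P_a(\xi_b))\ne0$. By Hermite
interpolation there is a polynomial map $v$ with jet $\xi$ at $0$ and with
jets $\xi_b$ at $l$ other distinct points. The polynomials
$x\mapsto P_a(j^k_xv)$ are then linearly independent, and so are their
$N$-jets at $0$ for large $N$. Thus $j_0^{k+N}v\notin Z_N$, a contradiction.
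\end{proof}

\end{document}
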